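\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\Zy}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A necessary and sufficient condition\\in the Howland--Kato commutator problem}
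\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ and $g$ be bounded increasing functions whose derivatives have regular tails, of any rate from polynomial to exponential. We characterize when
\[
i\,[\,f(\hbar P),\,g(Q)\,]\geq0
\]
for some, or equivalently for all small, $\hbar>0$: the smoothness of each function has to match the decay of the derivative of the other. This takes the place of Kato's conjecture, which was disproved by Frank and Ivanisvili. We also show that no threshold condition can describe the admissible values of $\hbar$. For general pairs they can form any bounded closed subset of $(0,\infty)$.
\end{abstract}

\section{Introduction and main results}

We work in $L^2(\R)$ with the momentum operator $P=-i\frac{d}{dx}$ and the position operator $Q=x$. Let $\I$ be the class of bounded, continuous, strictly increasing functions on $\R$. For $f,g\in\I$ put
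\[
\Sigma(f,g):=\bigl\{\hbar>0:\ i\,[\,f(\hbar P),g(Q)\,]\geq0\bigr\}.
\]
Our main result decides whether this set is empty. It requires two definitions.

We measure smoothness by the relative error of local polynomial approximation,
\[
E_n(g):=\sup_{x\in\R}\ \inf_{\deg q\leq n}\ \frac{\max_{|y-x|\leq1}|g(y)-q(y)|}{g(x+1)-g(x-1)} \,.
\]
We say that $f\in\I$ has \emph{regular tails} if $f\in C^1$ and $f'\asymp w$ (the ratio lies between positive constants), where $w$ is a positive continuous function such that $\rho_\pm(t):=-\frac{d}{dt}\ln w(\pm t)$ exists, is continuous and satisfies
\begin{equation}\label{eq:regular}
\frac{1+\delta}{t}\leq\rho_\pm(t)\leq C_0\,\rho_\pm(s)
\qquad\text{for all large}\ s\leq t ,
\end{equation}
with some $\delta,C_0>0$. This restricts the size of $f'$ and not its smoothness. Examples of tails are $|t|^{-r}(\ln|t|)^\gamma$ with $r>1$, $e^{-c|t|^\gamma}$ with $0<\gamma\leq1$, and $e^{-|t|/\ln|t|}$. The two tails may be different.

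\begin{theorem}\label{thm:main}
Let $f,g\in\I$ have regular tails. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $i\,[\,f(\hbar P),g(Q)\,]\geq0$ for some $\hbar>0$.
\item $i\,[\,f(\hbar P),g(Q)\,]\geq0$ for all sufficiently small $\hbar>0$.
\item There are $C,\eps>0$ such that, for all $n\geq1$,
\begin{equation}\label{eq:criterion}
E_n(g)\leq C\sqrt{f'(\eps n)f'(-\eps n)}
\qquad\text{and}\qquad
E_n(f)\leq C\sqrt{g'(\eps n)g'(-\eps n)} \,.
\end{equation}
\end{enumerate}
\end{theorem}

We write $g\prec f$ if the first inequality in \eqref{eq:criterion} holds for some $C,\eps>0$. For power tails the theorem says that the decay exponent of $f'$ is exactly the order of smoothness required of $g$, and vice versa. Let $\Zy^\alpha=B^\alpha_{\infty,\infty}$ denote the H\"older--Zygmund space.

\begin{corollary}\label{cor:power}
Let $f,g\in\I\cap C^1$ with $f'(p)\asymp(1+p^2)^{-r/2}$ and $g'(x)\asymp(1+x^2)^{-s/2}$, where $r,s>1$. Then $\Sigma(f,g)\neq\emptyset$ if and only if
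\[
(1+x^2)^{s/2}g'\in\Zy^{r-1}(\R)
\qquad\text{and}\qquad
(1+p^2)^{r/2}f'\in\Zy^{s-1}(\R).
\]
\end{corollary}

\subsection*{The Howland--Kato commutator problem}

Following an example of Howland \cite{Howland}, Kato \cite{Kato} asked for all pairs of bounded real functions with $i[f(P),g(Q)]\geq0$. Herbst and Kriete \cite[Theorems 1.3 and 1.5]{HK} showed that, if this commutator is nonnegative and not zero, then $f,g\in\I$ after a common change of sign and a modification on a null set. So nothing is lost by working in $\I$.

The Kato class $K_b$ consists of the bounded real functions $h$ that continue analytically to the strip $|\Im z|<b$ with $\Im h(z)\Im z\geq0$. Kato proved that these are the functions
\begin{equation}\label{eq:katorep}
h(x)=c+\int_\R\tanh\frac{\pi(x-t)}{2b}\dd\mu(t)
\end{equation}
with $c\in\R$ and a finite measure $\mu\geq0$. He also proved that $\Sigma(f,g)\supset(0,2bb'/\pi]$ if $f\in K_b$ and $g\in K_{b'}$, and he suggested that there are no other nonzero positive commutators. Herbst and Kriete \cite{HK} and Froese and Herbst \cite[Theorem 1.4]{FH} showed that an exponential moment of $f'$, on one side only, does force the partner $g$ into a Kato class. Recently Frank and Ivanisvili \cite{FI} disproved Kato's conjecture. They showed that $\Sigma(\arctan,\arctan)$ contains $(0,25/8]$, whereas the conjecture allows only $(0,2/\pi]$. This left the problem without a proposed answer. To our knowledge, no description of the partners of $f$ was known in any case where $f'$ has no exponential moment.

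Theorem \ref{thm:main} shows that Kato's analyticity condition is the exponential endpoint of a general relation between decay and smoothness; see Remark \ref{rem:analytic}. If $f$ belongs to a Kato class, we need no assumption on its partner. We call $g\in\I$ \emph{tame} if $g\in C^1$, $g'>0$ and $\sup_{|x-y|\leq1}g'(x)/g'(y)<\infty$.

\begin{theorem}\label{thm:partners}
Let $f\in\I$ have regular tails and belong to some Kato class, and let $g\in\I$ be arbitrary. Then \textup{(i)} and \textup{(ii)} in Theorem \ref{thm:main} are equivalent, and they hold if and only if $g$ is tame and $g\prec f$.
\end{theorem}

In particular, we find all partners of the function considered in \cite{FI}, up to dilation.

\begin{corollary}\label{cor:arctan}
Let $g\in\I$. Then $i[\,\arctan(\hbar P),g(Q)\,]\geq0$ for some $\hbar>0$ if and only if $g\in C^1$ and $g'=e^\ell$, where, for some $C$ and all $x\in\R$, $0<t\leq1$,
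\[
|\ell(x+t)-\ell(x)|\leq C,
\qquad
|\ell(x+t)-2\ell(x)+\ell(x-t)|\leq Ct.
\]
\end{corollary}

These results do not decide positivity at a prescribed $\hbar$. One might hope for a condition like Kato's, in which a product of suitable widths of $f$ and $g$ exceeds a constant. Any condition of this kind would make $\Sigma(f,g)$ an interval. Our last theorem shows that there is none, even for the tails of the arctangent.

\begin{theorem}\label{thm:sets}
Let $E\subset(0,\infty)$ be nonempty.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $E=\Sigma(f,g)$ for some $f,g\in\I$ if and only if $E$ is bounded and closed in $(0,\infty)$. One can take $f\in C^1$ with $f'\asymp(1+p^2)^{-1}$, and $g$ smooth and tame.
\item $E=\Sigma(f,g)$ for some $f,g\in\I$ with regular tails if and only if, in addition, $E$ contains an interval $(0,\hbar_0]$. One can then also take $g'\asymp(1+x^2)^{-1}$.
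\end{enumerate}
\end{theorem}

For instance, there are commutators that are nonnegative for exactly one value of $\hbar$. This also shows that Theorem \ref{thm:main} fails if only one of the two functions has regular tails. The set $\Sigma(f,g)$ is an analogue, for commutators, of the Narcowich--Wigner spectrum of a phase-space function; see \cite{DP}.

\subsection*{Two propositions and outline of the proof}

The two directions of the criterion are proved separately. The necessary condition does not use \eqref{eq:regular}.

\begin{proposition}\label{prop:nec}
Let $f,g\in\I$ with $i[f(P),g(Q)]\geq0$, and put
\[
\tau(\lambda):=\sqrt{\bigl(f(\infty)-f(\lambda)\bigr)\bigl(f(-\lambda)-f(-\infty)\bigr)} \,.
\]
If $\int_1^\infty\tau(\lambda)\lambda^{-1}\dd\lambda<\infty$, then $g$ is tame and there are $C,\eps>0$ with $E_n(g)\leq Cn^{-1}\tau(\eps n)$ for all $n\geq1$.
\end{proposition}

\begin{proposition}\label{prop:suff}
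Let $f,g\in\I$ be tame. Assume that either $g$ belongs to a Kato class, or $f$ has regular tails and $g\prec f$. Assume the same with $f$ and $g$ interchanged. Then $\Sigma(f,g)$ contains an interval $(0,\hbar_0]$.
\end{proposition}

For Proposition \ref{prop:nec} we test the commutator on two wave packets with large opposite momenta. Their diagonal matrix elements are as small as the tails of $f$. The off-diagonal element is essentially that of a Hankel operator with symbol $g$, and, as in the theory of these operators \cite{Peller}, it measures the smoothness of $g$.

For Proposition \ref{prop:suff} we extend \eqref{eq:katorep} by allowing complex translates of the hyperbolic tangent. The commutator of two such translates still has rank one. The real translates give a positive operator of Kato's type, and we show that it dominates everything else. The way we turn polynomial approximation into a representation by complex translates is modelled on Dyn'kin's pseudoanalytic extension \cite{Dynkin}.

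\subsection*{Outline of this paper}

Sections \ref{sec:nec} and \ref{sec:suff} contain the proofs of the two propositions. In Section \ref{sec:conclusion} we deduce Theorems \ref{thm:main} and \ref{thm:partners} and their corollaries. Theorem \ref{thm:sets} is proved in Section \ref{sec:sets}.

We use three standard facts. First, $i[f(\alpha P),g(\beta Q)]$ is unitarily equivalent to $i[f(\alpha\beta P),g(Q)]$ for $\alpha,\beta>0$. Second, the antiunitary operator that interchanges $P$ and $Q$ gives $\Sigma(f,g)=\Sigma(g,f)$. Third, if $F$ has bounded variation and $G$ is smooth and bounded with bounded derivatives, then $i[F(P),G(Q)]$ has the kernel
\begin{equation}\label{eq:kernel}
\frac1{2\pi}\,\frac{G(x)-G(y)}{x-y}\int_\R e^{ip(x-y)}\dd F(p).
\end{equation}
This is \cite[Lemma 3.3]{HK}, extended by linearity to complex $F$ and $G$. Inner products are linear in the second argument, and $C,c$ denote positive constants that may change from line to line.

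\section{Proof of Proposition \ref{prop:nec}}\label{sec:nec}

By a \emph{mollification} of $g$ we mean $g*\varrho$, where $\varrho\geq0$ is smooth, supported in $[-\frac12,\frac12]$ and has integral one. Mollifying $g$ averages the commutator over translations, so it preserves nonnegativity. We write $v(x):=g(x+1)-g(x-1)$.

\subsection*{A Harnack inequality}

We begin with a consequence of $2\times2$ positivity, a tool used in \cite{Kato,HK}.

\begin{lemma}\label{lem:harnack}
Let $f,g\in\I$ with $i[f(P),g(Q)]\geq0$. There are $A,C$, depending only on $f$, such that $v(y)\leq Ce^{A|x-y|}v(x)$ for all $x,y$. If $g\in C^1$, then also $v\leq Cg'$.
\end{lemma}

\begin{proof}
We may replace $g$ by a mollification. Let $c_f$ be the characteristic function of the probability measure $\dd f/(f(\infty)-f(-\infty))$. The kernel \eqref{eq:kernel} is continuous and positive semidefinite, so
\begin{equation}\label{eq:twobytwo}
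|c_f(x-y)|^2\bigl(g(x)-g(y)\bigr)^2\leq(x-y)^2g'(x)g'(y).
\end{equation}
In particular, $g'>0$. Choose $t_0\in(0,1]$ with $|c_f|^2\geq\frac12$ on $[-2t_0,2t_0]$. Then
\[
\frac1{g(y+t_0)-g(y)}\geq\int_{y+t_0}^{y+2t_0}\frac{g'(x)\dd x}{(g(x)-g(y))^2}\geq\frac1{4t_0g'(y)} \,.
\]
Together with the same bound to the left of $y$, this gives $g(y+t_0)-g(y-t_0)\leq8t_0g'(y)$.

Let $m_k$ be the increment of $g$ on $I_k:=[kt_0/2,(k+1)t_0/2]$. We have shown that $m_{k-1}+m_k+m_{k+1}\leq8t_0g'$ on $I_k$. Integration over $I_k$ gives $m_{k\pm1}\leq16m_k$. Hence $v(y)\leq Ce^{A|x-y|}m_k$ for $x\in I_k$. Since $m_k\leq v(x)$ and $m_k\leq8t_0g'(x)$, both assertions follow.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:nec}}

\emph{Step 0.} We normalize $f(-\infty)=0$ and $f(\infty)=1$. Lemma \ref{lem:harnack}, with the roles of $f$ and $g$ interchanged, shows that $\tau$ decays at most exponentially. So we can fix $\eps\in(0,\frac12]$ with
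\begin{equation}\label{eq:taulower}
\lambda e^{-\lambda}\leq C\tau(\eps\lambda)\qquad\text{for}\ \lambda\geq1.
\end{equation}
We now replace $g$ by a mollification. All constants will be independent of the mollifier. The number $\Lambda:=\sup g'/v$ is at most $\norm{\varrho}_\infty$, so it is finite. By Lemma \ref{lem:harnack}, $\Lambda\geq c$ and
\begin{equation}\label{eq:lip}
|g(y)-g(x)|\leq C\Lambda|y-x|e^{A|y-x|}v(x).
\end{equation}

\medskip
\emph{Step 1: Balancing the tails.} For $\theta>0$ let $\tilde f:=\theta f/(1+(\theta-1)f)$ and $Y:=(1+(\theta-1)f(P))^{-1}$. Then $0<\tilde f<1$ and
\[
\tilde C:=i[\tilde f(P),g(Q)]=\theta\,Y\,i[f(P),g(Q)]\,Y\geq0.
\]
(This is the simplest case of \cite[Theorem 1.2]{FH}.) Given $\lambda\geq1$, we choose $\theta$ such that $\tilde f(-\lambda/2)=1-\tilde f(\lambda/2)=:\eta$. Since $\tilde f/(1-\tilde f)=\theta f/(1-f)$,
\[
\Bigl(\frac\eta{1-\eta}\Bigr)^2=\frac{f(-\lambda/2)\,(1-f(\lambda/2))}{(1-f(-\lambda/2))\,f(\lambda/2)}\leq\frac{\tau(\lambda/2)^2}{f(0)(1-f(0))} \,.
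\]
Thus $\eta\leq C\tau(\lambda/2)$.

\medskip
\emph{Step 2: Wave packets.} Fix a Schwartz function $\beta\neq0$ whose Fourier transform is nonnegative and supported in $[1,2]$. For $x\in\R$ and $\lambda\geq1$ let
\[
u(y):=\sqrt\lambda\,\beta(\lambda(y-x))\,e^{-(y-x)^2/2}.
\]
Up to a phase, $\widehat u$ is the convolution of a fixed Gaussian with a function of fixed $L^2$ norm supported in $[\lambda,2\lambda]$. Hence $\norm{\mathbf 1(P<\lambda/2)u}\leq Ce^{-\lambda}$, and $\norm{\mathbf 1(P>-\lambda/2)\bar u}$ obeys the same bound. With \eqref{eq:taulower} and Step 1, we obtain
\[
\Bigl|\int u^2\dd y\Bigr|\leq Ce^{-\lambda},
\qquad
\|(1-\tilde f(P))u\|+\|\tilde f(P)\bar u\|\leq C\tau(\eps\lambda).
\]
Put $h:=g-g(x)$. By \eqref{eq:lip}, $\norm{hu}=\norm{h\bar u}\leq C\Lambda v(x)/\lambda$. Let $D:=\Lambda v(x)\lambda^{-1}\tau(\eps\lambda)$. Since $\tilde C=i[\tilde f(P),h]=i[\tilde f(P)-1,h]$, both $\langle u,\tilde Cu\rangle$ and $\langle\bar u,\tilde C\bar u\rangle$ are at most $CD$. Because $\tilde C\geq0$, it follows that $|\langle\bar u,\tilde Cu\rangle|\leq CD$. On the other hand,
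\[
-i\langle\bar u,\tilde Cu\rangle=\langle\tilde f(P)\bar u,hu\rangle+\langle h\bar u,(1-\tilde f(P))u\rangle-\int u^2h\dd y,
\]
and the first two terms on the right are $O(D)$. Therefore $|\int u^2h\dd y|\leq CD$. Using the bound on $\int u^2\dd y$ and \eqref{eq:taulower} once more, we find that, for $|x-x_0|\leq1$,
\begin{equation}\label{eq:packet}
\Bigl|\int u(y)^2\bigl(g(y)-g(x_0)\bigr)\dd y\Bigr|\leq C\Lambda v(x_0)\lambda^{-1}\tau(\eps\lambda).
\end{equation}

\medskip
\emph{Step 3: Polynomial approximation.} The function $\Theta:=2\Re\beta^2$ is even, and $\widehat\Theta$ is nonnegative and supported in $2\leq|\xi|\leq4$. Let $\Phi(y):=\int_0^1\Theta(\mu y)\dd\mu$. Then $\widehat\Phi(\xi)=\int_{|\xi|}^\infty\widehat\Theta(s)s^{-1}\dd s$ is smooth, supported in $[-4,4]$ and positive at $0$. We normalize $\beta$ so that $\int\Phi=1$. Define the entire functions
\[
h_\lambda(z):=\int\lambda\Phi(\lambda(z-y))\,e^{-(z-y)^2}\bigl(g(y)-g(x_0)\bigr)\dd y.
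\]
On the real line, $h_\lambda\to g-g(x_0)$ as $\lambda\to\infty$. Since $\partial_\lambda(\lambda\Phi(\lambda y))=\Theta(\lambda y)$, the derivative $\partial_\lambda h_\lambda(x)$ is $2/\lambda$ times the real part of the integral in \eqref{eq:packet}. As $\tau$ is decreasing, integration in $\lambda$ gives
\[
|g(x)-g(x_0)-h_\lambda(x)|\leq C\Lambda v(x_0)\lambda^{-1}\tau(\eps\lambda)
\qquad\text{for}\ |x-x_0|\leq1.
\]
Moreover, $|\Phi(z)|\leq Ce^{4|\Im z|}$, so $|h_\lambda(z)|\leq C\Lambda v(x_0)e^{12\lambda}$ for $|z-x_0|\leq e$. Hence the Taylor polynomial of $h_\lambda$ at $x_0$ of degree $n$ approximates $h_\lambda$ on $[x_0-1,x_0+1]$ up to an error $C\Lambda v(x_0)e^{12\lambda-n}$. We take $\lambda=n/24$ and use \eqref{eq:taulower}. After renaming $\eps$, we obtain
\begin{equation}\label{eq:EnLambda}
E_n(g)\leq C\Lambda\,n^{-1}\tau(\eps n)\qquad\text{for}\ n\geq1.
\end{equation}
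For $n<24$ this is trivial, since $E_n(g)\leq1$.

\medskip
\emph{Step 4: A bound on $\Lambda$.} Let $q_n$ be the polynomial of best approximation of degree at most $n$ to $g$ on $[x_0-1,x_0+1]$. We write $g=q_N+\sum_{j\geq0}(q_{2^{j+1}N}-q_{2^jN})$. By Bernstein's inequality, a polynomial of degree $n$ that is bounded by one on this interval has derivative at most $2n$ on $[x_0-\frac12,x_0+\frac12]$. So \eqref{eq:EnLambda} allows us to differentiate the series termwise, and
\[
g'(x_0)\leq v(x_0)\Bigl(4N+C\Lambda\sum_{j\geq0}\tau(\eps2^jN)\Bigr).
\]
By the assumption on $\tau$ we can fix $N$ so that the last term in the parentheses is at most $\Lambda/2$. Then $\Lambda\leq8N$.

We now let the mollifier tend to the delta function. The bound $E_n(g)\leq Cn^{-1}\tau(\eps n)$ passes to the limit. The same series then shows that the original function $g$ is $C^1$ with $g'\leq Cv$. By Lemma \ref{lem:harnack}, $g$ is tame.
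\qed

\section{Proof of Proposition \ref{prop:suff}}\label{sec:suff}

Throughout this section,
\[
a:=\sqrt{\pi/2},\qquad T(x):=\tanh(ax),\qquad\psi(x):=1/\cosh(ax).
\]
The functions $T$ and $\psi$ are analytic for $|\Im x|<a$. For $\phi,u\in L^2(\R)$ we denote the spectrogram by
\[
S_\phi u(t,s):=\Bigl|\int e^{-isx}\phi(x-t)u(x)\dd x\Bigr|^2 .
\]

\subsection*{Complex translates of Kato's pair}

For $|y|,|\eta|<a$ let $\phi_{y,\eta}(x):=e^{\eta x}\psi(x-iy)$.

\begin{lemma}\label{lem:rankone}
Let $z=t+iy$ and $\zeta=s+i\eta$ with $|y|,|\eta|<a$. Then
\[
\bigl|\ip{u}{i[T(P-\zeta),T(Q-z)]u}\bigr|=\frac1{2a}\sqrt{S_{\phi_{y,\eta}}u(t,s)\,S_{\phi_{-y,-\eta}}u(t,s)} \,.
\]
For $y=\eta=0$ the quadratic form itself equals $(2a)^{-1}S_\psi u(t,s)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:tanh}
T(x)-T(x')=\sinh(a(x-x'))\,\psi(x)\psi(x'),
\qquad
\int T'(p)e^{ip\xi}\dd p=\frac{2a\xi}{\sinh(a\xi)} \,.
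\end{equation}
By \eqref{eq:kernel} and a shift of contour, the commutator has the kernel $(2a)^{-1}e^{i\zeta(x-x')}\psi(x-z)\psi(x'-z)$. So its quadratic form is $(2a)^{-1}\overline{U(\bar z,\bar\zeta)}\,U(z,\zeta)$, where $U(z,\zeta):=\int e^{-i\zeta x}\psi(x-z)u(x)\dd x$. It remains to note that $|U(z,\zeta)|^2=e^{2\eta t}S_{\phi_{y,\eta}}u(t,s)$.
\end{proof}

For real translates this formula is due to Kato; see also \cite{HK}. Next we compare the windows $\phi_{y,\eta}$ with $\psi$. Let $V,W$ be positive, bounded and integrable functions such that
\begin{equation}\label{eq:local}
V(t')\leq MV(t)\quad\text{and}\quad W(t')\leq MW(t)\qquad\text{for}\ |t-t'|\leq1.
\end{equation}
For $|y|<a$ put
\[
k_y(r):=e^{(yr)_+-a|r|},\qquad\Av_yW(s):=\int W(s+r)k_y(r)\dd r.
\]

\begin{lemma}\label{lem:window}
There is a constant $C$, depending only on $M$, such that for $|y|,|\eta|<a$
\[
\iint V(t)W(s)\,S_{\phi_{y,\eta}}u(t,s)\dd t\dd s\leq C\iint\Av_{-\eta}V(t)\,\Av_yW(s)\,S_\psi u(t,s)\dd t\dd s.
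\]
\end{lemma}

\begin{proof}
\emph{Step 1.} For $\phi,u\in L^2(\R)$, the Fourier transform of the integrable function $S_\phi u$ factors as
\[
\iint S_\phi u(t,s)e^{is\xi-it\theta}\dd t\dd s=2\pi\int u(x)\overline{u(x-\xi)}e^{-ix\theta}\dd x\int\phi(r)\overline{\phi(r-\xi)}e^{ir\theta}\dd r.
\]
Consequently,
\[
S_\phi u*S_\psi\psi=S_\psi u*S_\phi\psi .
\]
This is an instance of the convolution identities of Werner \cite{Werner}. We integrate it against $V(t)W(s)$. The function $S_\psi\psi$ is nonnegative, continuous and positive at the origin. So, by \eqref{eq:local}, the left side gives at least $c\iint VW\,S_\phi u$. The lemma therefore follows from the bound
\begin{equation}\label{eq:windowbound}
S_{\phi_{y,\eta}}\psi(t,s)\leq Ck_{-\eta}(t)k_y(s).
\end{equation}

\emph{Step 2.} Let $z=t+iy$ and $\zeta=s+i\eta$. By \eqref{eq:tanh},
\[
\int e^{-i\zeta x}\psi(x-z)\psi(x)\dd x=\frac1{\sinh(az)}\int e^{-i\zeta x}\bigl(T(x)-T(x-z)\bigr)\dd x=\frac{2a\,(1-e^{-i\zeta z})}{i\sinh(az)\sinh(a\zeta)} \,.
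\]
We have $|1-e^{-i\zeta z}|\leq2\min\{1,|z\zeta|\}\max\{1,e^{sy+\eta t}\}$ and $|\sinh(az)|\geq c\min\{1,|z|\}e^{a|t|}$, and similarly for $\zeta$. Hence
\[
\sqrt{S_{\phi_{y,\eta}}\psi(t,s)}\leq C\,\frac{\min\{1,|z\zeta|\}}{\min\{1,|z|\}\min\{1,|\zeta|\}}\,k_{-\eta}(t)k_y(s).
\]
The fraction is at most one, unless exactly one of $|z|,|\zeta|$ is less than one. If $|z|<1\leq|\zeta|$, it is at most $|\zeta|$. In this case $|y|<1<a$, and so $|\zeta|^2k_y(s)\leq C$. The other case is symmetric. Squaring and using $k_y,k_{-\eta}\leq1$, we obtain \eqref{eq:windowbound}.
\end{proof}

We say that a function $G$ has \emph{size at most $\gamma$ relative to $(V,W)$} if, up to an additive constant, it is a uniform limit of finite sums
\[
\sum_j\int T(x-t-iy_j)\,m_j(t)\dd t,\qquad|y_j|<a,
\]
for each of which there are numbers $b_j^\pm\geq0$ with
\begin{equation}\label{eq:size}
|m_j|\leq\sqrt{b_j^+b_j^-}\;V,
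\qquad
\sum_jb_j^+\Av_{y_j}W\leq\gamma W,
\qquad
\sum_jb_j^-\Av_{-y_j}W\leq\gamma W.
\end{equation}

\begin{lemma}\label{lem:form}
Let $G$ have size at most $\gamma$ relative to $(V,W)$, and let $F$ have size at most $\gamma'$ relative to $(W,V)$. Then, with $C$ depending only on $M$,
\[
\bigl|\ip{u}{[F(P),G(Q)]u}\bigr|\leq C\gamma\gamma'\iint V(t)W(s)\,S_\psi u(t,s)\dd t\dd s.
\]
\end{lemma}

\begin{proof}
It suffices to consider finite sums. Let $y_j,b_j^\pm$ be the data of $G$, and $\eta_l,c_l^\pm$ those of $F$. By Lemma \ref{lem:rankone} and the inequality between the arithmetic and geometric means, the pair $(j,l)$ contributes at most
\[
\frac1{4a}\iint V(t)W(s)\Bigl(b_j^+c_l^-\,S_{\phi_{y_j,\eta_l}}u+b_j^-c_l^+\,S_{\phi_{-y_j,-\eta_l}}u\Bigr)\dd t\dd s.
\]
We apply Lemma \ref{lem:window}. The sums over $j$ and $l$ then factor, and \eqref{eq:size} gives the claim.
\end{proof}

\subsection*{Regular weights}

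Suppose that $w$ satisfies \eqref{eq:regular} for $t\geq s\geq t_0$, where $t_0\geq1$. We may assume that $\delta<1\leq C_0$. We redefine $\rho_\pm(t):=\rho_\pm(t_0)t_0/t$ on $[1,t_0]$ and replace $w$ by the comparable function
\[
w=1\ \text{on}\ [-1,1],\qquad w(\pm t)=\exp\Bigl(-\int_1^t\rho_\pm(s)\dd s\Bigr)\ \text{for}\ t\geq1.
\]
Then \eqref{eq:regular} holds for all $t\geq s\geq1$. In particular, there is an $A$ such that
\begin{equation}\label{eq:wbasic}
w(p+r)\leq e^{A|r|}w(p)\quad(p,r\in\R),
\qquad
w(\pm t)\leq(s/t)^{1+\delta}w(\pm s)\quad(t\geq s\geq1).
\end{equation}
So functions with regular tails are tame. From now on $w$ is normalized in this way, and we put $\omega(t):=\sqrt{w(t)w(-t)}$.

\begin{lemma}\label{lem:weights}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item With $N:=2C_0+2$ we have $\int_1^\infty w(p-r)w(Nr)\dd r\leq Cw(p)$ for all $p\in\R$.
\item For every $B>0$ there are $\eps>0$ and numbers $\sigma_j\geq c2^{-j}$, $j\geq1$, such that $\beta_j:=w(2^j)e^{B2^j\sigma_j}$ satisfies
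\[
\beta_j\leq C2^{-j(1+\delta)}
\qquad\text{and}\qquad
\sum_{j\geq1}\beta_je^{-\sigma_jr}\leq Cw(\eps r)\quad\text{for}\ r\geq0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\rho=\rho_+$.

(a) If $p\leq1$, then $w(p-r)\leq w(p)$. If $p>1$ and $r\geq p/N$, then $w(Nr)\leq w(p)$. In the remaining case $1\leq r<p/N$ we have $p-r\geq Nr/2$, and therefore
\[
\int_{p-r}^p\rho\leq C_0r\min_{[r,Nr/2]}\rho\leq\int_r^{Nr/2}\rho.
\]
This gives $w(p-r)w(Nr)\leq w(p)w(r)$. In each case the claim follows from the integrability of $w$.

(b) Let $\theta:=1/(2BC_0)$, $n=2^j$ and $\sigma_j:=\theta\rho(n)$, so that $\sigma_j\geq\theta/n$. Since $Bn\sigma_j\leq\int_{n/2}^n\rho$, we have $\beta_j\leq w(n/2)$. This proves the first bound.

Choose $\eps$ with $\eps(C_0/\theta+2B)\leq\frac12$ and put $R:=\eps r$. By \eqref{eq:wbasic}, the terms with $n>2R$ add up to at most $Cw(R)$. If $n\leq2R$, then $w(n)\leq w(R)e^{C_0\rho(n)R}$, and so
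\[
\beta_je^{-\sigma_jr}\leq w(R)\,e^{\sigma_j(C_0R/\theta+2BR-r)}\leq w(R)\,e^{-\theta r/(2n)}.
\]
The sum of $e^{-\theta r/(2n)}$ over dyadic $n\leq2\eps r$ is bounded uniformly in $r$.
\end{proof}

\subsection*{From polynomials to entire functions}

\begin{lemma}\label{lem:entire}
Let $g$ be tame with $E_n(g)\leq C\omega(\eps n)$ for all $n\geq1$. Then there are $B>0$ and entire functions $g_j$, $j\geq1$, real on $\R$, such that for $x\in\R$ and $|y|\leq1$
\begin{equation}\label{eq:gj}
|g(x)-g_j(x)|\leq C\omega(2^j)g'(x),
\qquad
|g_j(x+iy)-g(x)|\leq Ce^{B2^j}g'(x),
\end{equation}
and such that $h_j:=g_{j+1}-g_j$ satisfies
\begin{equation}\label{eq:hj}
|h_j(x+iy)|\leq C\omega(2^j)e^{B2^j|y|}g'(x).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\eps\leq1/A$. Let $n:=\lceil2^j/\eps\rceil$. Then $E_n(g)+e^{-n}\leq C\omega(2^j)$. For $k\in\Z$ let $q_k$ be the polynomial of best approximation of degree at most $n$ to $g$ on $[k-1,k+1]$. On this interval $|q_k-g(k)|\leq Cg'(k)$. By Bernstein's bound on the growth of polynomials, $|q_k(z)-g(k)|\leq Cg'(k)(1+2|z-k|)^n$ for all complex $z$. Let $[t]$ be an integer nearest to $t$. Since $g$ is tame, there is an $A'$, independent of $n$, with
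\begin{equation}\label{eq:growth}
|q_{[t]}(x+iy)-g(x)|\leq Cg'(x)e^{A'n(|x-t|+2)}\qquad\text{for}\ |y|\leq1.
\end{equation}
With $L:=20A'+8$ we define
\[
g_j(z):=\sqrt{Ln/\pi}\int q_{[t]}(z)\,e^{-Ln(z-t)^2}\dd t.
\]
The Gaussian weight has integral one for every $z$. So \eqref{eq:growth} gives the second bound in \eqref{eq:gj}. For real $z=x$, the region $|x-t|\leq\frac12$ contributes at most $CE_n(g)g'(x)$ to $|g_j(x)-g(x)|$. In the complementary region $A'n(|x-t|+2)\leq\frac12Ln(x-t)^2$, so this region contributes at most $Ce^{-n}g'(x)$. This proves the first bound.

Finally, we apply the three lines theorem to $h_j(z)e^{-(z-x)^2}$ in the strips $0\leq\pm\Im z\leq1$. By \eqref{eq:gj} and tameness, we obtain
\[
|h_j(x+iy)|\leq Cg'(x)\,\omega(2^j)^{1-|y|}e^{2B2^j|y|}.
\]
Since $\omega(2^j)\geq e^{-A2^j}$, this is \eqref{eq:hj} with a larger $B$.
\end{proof}

\subsection*{The decomposition}

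Let $f,g$ be as in Proposition \ref{prop:suff}. For $0<\kappa\leq1$ put
\[
F(p):=f(\kappa p),\qquad G(x):=g(\kappa x),\qquad W(s):=f'(\kappa s),\qquad V(t):=g'(\kappa t).
\]
In what follows all constants are independent of $\kappa$. By tameness, \eqref{eq:local} holds and, for small $\kappa$,
\begin{equation}\label{eq:A0}
\Av_0V\leq CV,\qquad\Av_0W\leq CW.
\end{equation}

\begin{lemma}\label{lem:decomp}
There is a $\delta>0$ such that, for all small $\kappa$, we can write $G=G_0+G_1$, where
\[
G_0(x)=\mathrm{const}+\int T(x-t)m(t)\dd t\qquad\text{with}\ c\kappa V\leq m\leq C\kappa V,
\]
and where $G_1$ has size at most $C\kappa^{1+\delta}$ relative to $(V,W)$.
\end{lemma}

\begin{proof}
\emph{Step 0: A Cauchy formula.} Let $0<d\leq a$. Let $H$ be analytic near the strip $|\Im z|\leq d$, with uniform limits $H_\pm$ as $\Re z\to\pm\infty$. The only pole of $z\mapsto\coth(a(z-x))$ in this strip is at $x$, and $\coth(az)=T(z\pm ia)$. The residue theorem on long rectangles gives
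\begin{equation}\label{eq:cauchy}
H(x)=\frac{ad}\pi(H_++H_-)+\frac a{2\pi i}\int\sum_\pm\pm\,T\bigl(x-t\pm i(a-d)\bigr)H(t\pm id)\dd t.
\end{equation}
If $d=a$ and $H$ is real on $\R$, the last term is $\frac a\pi\int T(x-t)\Im H(t+ia)\dd t$.

\medskip
\emph{Step 1: The case $g\in K_b$.} By \eqref{eq:katorep}, $|g'(x+iy)|\leq2g'(x)$ for $|y|\leq b/2$. By Cauchy's estimates and tameness, $|g'(x+iy)-g'(x)|\leq C|y|g'(x)$ for small $y$. Hence $\Im G(t+ia)\asymp\kappa V(t)$ for small $\kappa$. By \eqref{eq:cauchy} we can take $G_0=G$ and $G_1=0$.

\medskip
\emph{Step 2: The main term.} From now on $f'\asymp w$ is regular and $g\prec f$, so Lemma \ref{lem:entire} applies. Choose $J$ with $2^J\leq1/\kappa<2^{J+1}$ and put
\[
G_0(x):=g_J(\kappa x),\qquad G_1(x):=\sum_{j\geq J}h_j(\kappa x).
\]
We use \eqref{eq:hj} and Cauchy's estimates on discs of radius $2^{-j}$. Since $\omega(2^j)\leq2^{-j(1+\delta)}$ with $\delta<1$, we find for $|y|\leq a\kappa$ that
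\[
|g_J'(x+iy)-g'(x)|\leq Cg'(x)\Bigl(\kappa+\kappa\sum_{j<J}4^j\omega(2^j)+\sum_{j\geq J}2^j\omega(2^j)\Bigr)\leq C\kappa^\delta g'(x).
\]
Thus $\Im G_0(t+ia)\asymp\kappa V(t)$ for small $\kappa$. Formula \eqref{eq:cauchy}, which applies by \eqref{eq:gj}, gives the required form of $G_0$.

\medskip
\emph{Step 3: The remainder.} We apply Lemma \ref{lem:weights}(b), with $2B$ in place of $B$, to $w$ and to $w(-\,\cdot)$. We denote the resulting numbers by $\sigma_j^+,\beta_j^+$ and $\sigma_j^-,\beta_j^-$. Let
\[
d_j:=\min\bigl\{a,\ \kappa^{-1}\max\{\sigma_j^+,\sigma_j^-\}\bigr\}.
\]
By \eqref{eq:hj}, $|h_j(\kappa(t\pm id_j))|\leq C\sqrt{\beta_j^+\beta_j^-}\,V(t)$. We represent $h_j(\kappa\,\cdot)$ by \eqref{eq:cauchy} with $d=d_j$; here $H_\pm=0$. This gives two terms of the type appearing in the definition of size, with heights $y=\mp(a-d_j)$. We assign to them the numbers $(b^+,b^-)=C(\beta_j^\pm,\beta_j^\mp)$. Then \eqref{eq:size} reduces to
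\begin{equation}\label{eq:goal}
\sum_{j\geq J}\beta_j^+\Av_{-(a-d_j)}W\leq C\kappa^{1+\delta}W
\qquad\text{and}\qquad
\sum_{j\geq J}\beta_j^-\Av_{a-d_j}W\leq C\kappa^{1+\delta}W.
\end{equation}
By reflection it suffices to prove the first inequality.

We have
\[
k_{-(a-d_j)}(r)\leq e^{-a|r|}+\mathbf 1(r<0)\,e^{-\sigma_j^+|r|/\kappa}.
\]
The first term contributes at most $C\kappa^{1+\delta}W$, by \eqref{eq:A0} and $\sum_{j\geq J}\beta_j^+\leq C\kappa^{1+\delta}$. At the point $s=p/\kappa$, the second term contributes at most a constant times
\[
\frac1\kappa\int_0^\infty w(p-r)\,\Gamma(r/\kappa^2)\dd r,
\qquad\text{where}\quad\Gamma(r):=\sum_{j\geq J}\beta_j^+e^{-\sigma_j^+r}.
\]
The part with $r\leq1$ is at most
\[
C\kappa\,w(p)\sum_{j\geq J}\beta_j^+/\sigma_j^+\leq C\kappa^{1+\delta}w(p).
\]
For $r\geq1$ and small $\kappa$, Lemma \ref{lem:weights}(b) and \eqref{eq:wbasic} give
\[
\Gamma(r/\kappa^2)\leq Cw(\eps r/\kappa^2)\leq C\kappa^{2+2\delta}w(Nr).
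\]
By Lemma \ref{lem:weights}(a), the part with $r\geq1$ is therefore at most $C\kappa^{1+2\delta}w(p)$. Since $w(p)\asymp W(s)$, this proves \eqref{eq:goal}.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:suff}}

We decompose $G=G_0+G_1$ by Lemma \ref{lem:decomp}. We decompose $F=F_0+F_1$ by the same lemma with $f$ and $g$ interchanged, and let $\delta$ be the smaller of the two exponents. Put
\[
\mathcal N(u):=\iint V(t)W(s)\,S_\psi u(t,s)\dd t\dd s<\infty.
\]
By Lemma \ref{lem:rankone}, $\ip{u}{i[F_0(P),G_0(Q)]u}\geq c\kappa^2\mathcal N(u)$. By \eqref{eq:A0}, $F_0$ and $G_0$ have size at most $C\kappa$. Applying Lemma \ref{lem:form} to the three other terms, we obtain
\[
\ip{u}{i[F(P),G(Q)]u}\geq\bigl(c\kappa^2-C\kappa^{2+\delta}\bigr)\mathcal N(u).
\]
Hence $\kappa^2\in\Sigma(f,g)$ for all small $\kappa$.
\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:partners}}\label{sec:conclusion}

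Let $f$ have regular tails and let $\hbar\in\Sigma(f,g)$. By \eqref{eq:wbasic}, $\tau(\lambda)\leq C(1+\lambda)\omega(\lambda)$ for $\lambda\geq0$, and so $\tau(\lambda)=O(\lambda^{-\delta})$. Proposition \ref{prop:nec}, applied to $f(\hbar\,\cdot)$ and $g$, shows that $g$ is tame and $g\prec f$. If $g$ has regular tails as well, then $f\prec g$ by symmetry. Thus, in both theorems, (i) implies the stated condition. By Proposition \ref{prop:suff} this condition implies (ii), and (ii) clearly implies (i).
\qed

\begin{proof}[Proof of Corollaries \ref{cor:power} and \ref{cor:arctan}]
Let $e_n(h)$ be the error of best uniform approximation of $h$ on $[-1,1]$ by polynomials of degree at most $n$. For $r>1$, the theorems of Jackson, Bernstein and Zygmund \cite[Chapters 7 and 8]{DL} state that
\[
c\norm{h'}_{\Zy^{r-1}[-\frac12,\frac12]}\leq\sup_{n\geq0}\,(n+1)^re_n(h)\leq C\norm{h'}_{\Zy^{r-1}[-1,1]}.
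\]
So, for tame $g$, we have $E_n(g)=O(n^{-r})$ if and only if $g'/g'(x)$ is bounded in $\Zy^{r-1}[x-1,x+1]$, uniformly in $x$. With Theorem \ref{thm:main} this gives Corollary \ref{cor:power}.

For Corollary \ref{cor:arctan} we use Theorem \ref{thm:partners} with $f=\arctan\in K_1$ and $r=2$. The first condition on $\ell$ says that $g$ is tame. Composition with a smooth function maps bounded subsets of $\Zy^1$ to bounded subsets. Hence, for tame $g$, the uniform bound on $g'/g'(x)$ is equivalent to the same bound on $\ell-\ell(x)$, and this is the second condition.
\end{proof}

\begin{remark}\label{rem:analytic}
Suppose that $f$ has regular tails, one of which is exponential, and that $g$ is tame. Then $g\prec f$ means that $E_n(g)$ decays exponentially. In this case \eqref{eq:hj} shows that $g$ continues analytically to a strip, where $|g(x+iy)-g(x)|\leq Cg'(x)$. As in Step 1 of the proof of Lemma \ref{lem:decomp}, it follows that $g\in K_b$ for some $b>0$. Conversely, if $g\in K_b$, then $E_n(g)$ decays exponentially by Bernstein's theorem. So at this endpoint Theorem \ref{thm:main} reduces to the results of \cite{Kato,FH}, without their sharp constant.
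\end{remark}

\section{Proof of Theorem \ref{thm:sets}}\label{sec:sets}

\subsection*{Necessity}

The set $\Sigma(f,g)$ is closed in $(0,\infty)$, since $f(\hbar P)$ is strongly continuous in $\hbar$. Suppose that it is unbounded. We mollify $g$ and let $\hbar\to\infty$ in \eqref{eq:twobytwo}, where now $c_f((x-y)/\hbar)$ appears. This gives $g(x)-g(-x)\leq x(g'(x)+g'(-x))$ for all $x>0$, which contradicts $g'\in L^1$. The additional condition in (b) is necessary by Theorem \ref{thm:main}.

\subsection*{The construction}

We start from $f=g=\arctan$. We lower $g'$ on pairs of distant intervals and add a lacunary sequence of small oscillations to $f'$. The $n$-th oscillation will destroy positivity when its frequency, multiplied by $\hbar$, matches the distance between the $n$-th pair of intervals, and it will be harmless otherwise.

\medskip
\emph{Step 0.} Let $E$ be bounded and closed in $(0,\infty)$. Dilating $f$ dilates $\Sigma(f,g)$. So we may assume that $E\subset(0,\hbar_1]$, where $\hbar_1\leq1$ is an absolute constant fixed below. Choose $h_n>0$ and $0<\theta_n\leq\frac1{10}$, $n\geq1$, such that the intervals $\{|\hbar/h_n-1|\leq\theta_n\}$ cover $(0,\infty)\setminus E$, while the intervals $\{|\hbar/h_n-1|\leq2\theta_n\}$ do not meet $E$. Put
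\[
\gamma:=10^{-5},\qquad\eta_n:=\min\{h_n,1\},\qquad\delta_n:=\gamma^2\eta_n^2.
\]
Numbers $L_n$ will be chosen inductively. We set $L_0=M_0=2$ and
\[
M_n:=10L_n/\eta_n,\qquad\xi_n:=2L_n/h_n,\qquad\alpha_n:=8\delta_n/L_n.
\]
Fix $\chi\in C_c^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. The function
\[
b_n(x):=\ln(1/\delta_n)\;\chi\Bigl(\frac{|x|-L_n}{\theta_nL_n}\Bigr)
\]
is supported in $H_n:=\{x:\ ||x|-L_n|<2\theta_nL_n\}$. We take $L_n$ so large that
\[
L_n\geq10M_{n-1},\qquad\theta_nL_n\geq\ln(1/\delta_n),\qquad|b_n'|\leq1/M_{n-1},\qquad|b_n''|\leq1,\qquad\alpha_n\leq2^{-n}/12 .
\]
One further lower bound on $L_n$ is imposed in Step 2. The sets $H_n$ are disjoint. With $b:=\sum_nb_n$, we define $f,g\in\I$ by
\[
f'(p):=\frac{1+2\sum_{n\geq1}\alpha_n\cos(\xi_np)}{1+p^2},
\qquad
g'(x):=\frac{e^{-b(x)}}{1+x^2} \,.
\]
Then $f'\asymp(1+p^2)^{-1}$, and $g$ is tame and smooth with bounded derivatives. If $E\supset(0,\hbar_0]$, then $h_n>\hbar_0$ for all $n$. In this case $b$ is bounded and $g'\asymp(1+x^2)^{-1}$. It remains to prove that $\Sigma(f,g)=E$.

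Let $\alpha_0:=1$, $\xi_0:=0$, $\alpha_{-n}:=\alpha_n$ and $\xi_{-n}:=-\xi_n$. By \eqref{eq:kernel}, the kernel of $i[f(\hbar P),g(Q)]$ is $\frac12\sqrt{g'(x)g'(y)}\,\mathcal K(x,y)$, where
\[
\mathcal K(x,y):=R(x,y)\sum_{n\in\Z}\alpha_ne^{-|x-y-\hbar\xi_n|/\hbar},
\qquad
R(x,y):=\frac{g(x)-g(y)}{(x-y)\sqrt{g'(x)g'(y)}} \,.
\]
The first two derivatives of $\ln g'$ are bounded by $2$ and $3$, respectively. Writing the divided difference as $\int_0^1g'(tx+(1-t)y)\dd t$, we see that
\begin{equation}\label{eq:Rderiv}
|\partial_xR|+|\partial_yR|+|\partial_x\partial_yR|\leq C_1R
\end{equation}
with an absolute constant $C_1\geq1$. We fix $\hbar_1:=1/(8C_1)$.

\medskip
\emph{Step 1: Failure of positivity outside $E$.} Let $|\hbar/h_n-1|\leq\theta_n$ and $x:=\hbar\xi_n/2=L_n\hbar/h_n$. Then $b(\pm x)=\ln(1/\delta_n)$ and $g(x)-g(-x)\geq\pi/2$. Hence
\[
\mathcal K(x,-x)\geq\alpha_nR(x,-x)\geq\alpha_n\frac{\pi x}{4\delta_n}\geq4.
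\]
On the diagonal, $\mathcal K\leq\sum_{n\in\Z}\alpha_n\leq2$. So $\mathcal K$ is not positive semidefinite.

\medskip
\emph{Step 2: An estimate on $E$.} We show that the $L_n$ can be chosen so that
\begin{equation}\label{eq:nonres}
\sum_{n\neq0}\alpha_nR(x,x-\hbar\xi_n)\leq\frac13\qquad\text{for all}\ x\in\R,\ \hbar\in E.
\end{equation}
Let $R_0$ be the function $R$ for $g=\arctan$. If $x=\tan\vartheta$ and $y=\tan\varphi$, then $R_0(x,y)=(\vartheta-\varphi)/\sin(\vartheta-\varphi)$, as in \cite{FI}. This is at most $\pi/2$ if $|\vartheta-\varphi|\leq\pi/2$, and in particular if $xy\geq0$. Otherwise $\sin|\vartheta-\varphi|\geq\cos\vartheta$. Thus, for all $x,y$,
\[
R_0(x,y)\leq\pi\sqrt{1+\min\{x^2,y^2\}},
\qquad
R(x,y)\leq R_0(x,y)\,e^{(b(x)+b(y))/2}.
\]
Let $n\geq1$, $\hbar\in E$ and $|x-y|=\hbar\xi_n$. Note that $|x-y|\leq M_n/5$.

\smallskip
\noindent\emph{Case 1: $|x|>M_n$.} The segment between $x$ and $y$ does not meet $H_1,\dots,H_n$, and on it $|(\ln g')'|\leq3.5/M_n$. Hence $R(x,y)\leq3$.

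\smallskip
\noindent\emph{Case 2: $|x|\leq M_n$.} Neither point lies in any $H_k$ with $k>n$. There are three possibilities.
\begin{itemize}[itemsep=0pt]
\item If $\min\{|x|,|y|\}\leq2L_{n-1}$, then $R(x,y)\leq\pi\sqrt{1+4L_{n-1}^2}\,\max_{k\leq n}\delta_k^{-1}$.
\item If both points lie in $H_n$, they have the same sign, since otherwise $|\hbar/h_n-1|<2\theta_n$, which is impossible for $\hbar\in E$. Hence $R(x,y)\leq\pi/(2\delta_n)$.
\item Otherwise $b(x)+b(y)\leq\ln(1/\delta_n)$ and $|x|>1$. Hence $\alpha_nR(x,y)\leq2\pi\alpha_n\delta_n^{-1/2}|x|=160\pi\gamma|x|/M_n$.
\end{itemize}

In all cases,
\[
\alpha_nR(x,y)\leq\frac{D_n}{L_n}+160\pi\gamma\,\frac{|x|}{M_n}\,\mathbf 1(|x|\leq M_n),
\]
where $D_n$ does not depend on $L_n,L_{n+1},\dots$. We require that $D_n/L_n\leq2^{-n}/12$. Since $M_{n+1}\geq2M_n$, the left side of \eqref{eq:nonres} is then at most $2(\frac1{12}+320\pi\gamma)<\frac13$.

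\medskip
\emph{Step 3: Positivity on $E$.} Let $\hbar\in E$ and $m:=1/\hbar$, so that $m\geq8C_1$. The functions
\[
u=(g')^{-1/2}(m\phi-\phi'),\qquad\phi\in C_c^\infty(\R),
\]
are dense in $L^2(\R)$. Indeed, a function orthogonal to all of them is a multiple of $\sqrt{g'(x)}\,e^{-mx}$, which is not square integrable. For such $u$, integration by parts gives
\[
2\ip{u}{i[f(\hbar P),g(Q)]u}=\iint\overline{\phi(x)}\,\bigl((m+\partial_x)(m+\partial_y)\mathcal K\bigr)(x,y)\,\phi(y)\dd x\dd y,
\]
where the derivatives are taken in the sense of distributions.

For $e_\xi(x,y):=e^{-m|x-y-\xi|}$ we have $(m+\partial_x)(m+\partial_y)e_\xi=2m\,\delta_0(x-y-\xi)$, with $\delta_0$ the Dirac measure. By \eqref{eq:Rderiv},
\[
(m+\partial_x)(m+\partial_y)(e_\xi R)=2mR\,\delta_0(x-y-\xi)+r_\xi,
\qquad|r_\xi|\leq2mC_1e_\xi R.
\]
Using \eqref{eq:Rderiv} again, we find
\[
\int|r_\xi(x,y)|\dd y\leq\frac{4mC_1}{m-C_1}\,R(x,x-\xi)\leq mR(x,x-\xi).
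\]
Since $R(x,x)=1$, it follows that $(m+\partial_x)(m+\partial_y)\mathcal K$ is $2m\,\delta_0(x-y)$ plus a symmetric measure kernel whose absolute row sums are at most
\[
m+3m\sum_{n\neq0}\alpha_nR(x,x-\hbar\xi_n)\leq2m.
\]
Here we used \eqref{eq:nonres}. By Schur's test the quadratic form is nonnegative. Thus $\Sigma(f,g)=E$.
\qed

\begin{thebibliography}{99}

\bibitem{DL} R.~A. DeVore and G.~G. Lorentz, \emph{Constructive approximation}, Springer, Berlin, 1993.

\bibitem{DP} N.~C. Dias and J.~N. Prata, \emph{The Narcowich--Wigner spectrum of a pure state}, arXiv:0812.0043.

\bibitem{Dynkin} E.~M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. \textbf{60} (1993), 45--70.

\bibitem{FI} R.~L. Frank and P. Ivanisvili, \emph{A counterexample to the Kato conjecture for positive commutators}, arXiv:2608.07805.

\bibitem{FH} R. Froese and I. Herbst, \emph{The Howland--Kato commutator problem. II}, J. Operator Theory \textbf{93} (2025), 393--412; arXiv:2305.16745.

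\bibitem{HK} I. Herbst and T.~L. Kriete, \emph{The Howland--Kato commutator problem}, in: Analysis and operator theory, Springer, Cham, 2019; arXiv:1804.05227.

\bibitem{Howland} J.~S. Howland, \emph{Perturbation theory of dense point spectra}, J. Funct. Anal. \textbf{74} (1987), 52--80.

\bibitem{Kato} T. Kato, \emph{Positive commutators $i[f(P),g(Q)]$}, J. Funct. Anal. \textbf{96} (1991), 117--129.

\bibitem{Peller} V.~V. Peller, \emph{Hankel operators and their applications}, Springer, New York, 2003.

\bibitem{Werner} R. Werner, \emph{Quantum harmonic analysis on phase space}, J. Math. Phys. \textbf{25} (1984), 1404--1411.

\end{thebibliography}

\end{document}
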